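\documentclass[prb,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact scaling at a chiral unitary quantum critical point in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of Dirac electrons on a doubly periodic surface whose handles carry independent random magnetic fluxes. The model belongs to the chiral unitary class and has neither time-reversal nor particle-hole symmetry. We prove that its correlation length obeys $\ln\xi\simeq\frac12(\frac32\sigma|\ln E|)^{2/3}$ as $E\to0$, where $\sigma$ is the conductivity in units of $e^2/\pi h$. The same length governs the integrated density of states and the finite-size scaling of the spectrum. The exponent $\kappa=2/3$ and its amplitude are thus obtained exactly, for any shape of the surface, without replicas or an expansion in $1/\sigma$. A sum rule excludes $\kappa=1/2$ also for the localization length of the eigenstates. A constant magnetic field changes none of these results.
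\end{abstract}

\maketitle

\section{Introduction}
Disordered two-dimensional systems with chiral symmetry can possess a quantum critical point at the band center.\cite{EM08} Close to it, the correlation length is expected to grow as
\be
\ln\xi(E)\simeq A\,|\ln E|^{\kappa},
\ee
and the integrated density of states to behave as $\xi^{-2}$. The sigma model of Gade and Wegner gives $\kappa=1/2$.\cite{GW91,FC00} Motrunich, Damle, and Huse associated the low-lying states with the extremes of a random surface whose roughness increases with scale, and argued for $\kappa=2/3$.\cite{MDH02} This value was later obtained from renormalization-group equations for infinitely many operators.\cite{MRF03,YF04,Del06} These treatments rest on heuristic arguments or perturbative flow equations, and nonperturbative vortex effects are known to matter in the chiral classes.\cite{KOPM12} A recent account is given in Ref.~\onlinecite{KGM23}.

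The numerical evidence is divided. Schweitzer and Marko\v{s} found $\kappa\simeq2/3$ for chiral orthogonal and symplectic lattices, and for chiral unitary ones in a strong magnetic field.\cite{SM12} For random flux without a constant field they found $\kappa\simeq1/2$.\cite{MS10,SM12} They left this difference as an open question and suggested that the lack of particle-hole symmetry causes it.

Our aim is to compute $\kappa$ and $A$ without approximation in a microscopic random-flux model that lacks this symmetry. We use a continuum network in which the zeros of the Green function have an exactly known distribution. The increasing roughness and the relation between extremes and levels, both proposed in Ref.~\onlinecite{MDH02}, can then be proved.

We find that the correlation length, the density of states, and the finite-size scaling are all controlled by the length $\xi_*$ given by
\be\label{xistar}
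\ln\xi_*(E)=\tfrac12\left(\tfrac32\,\sigma\,|\ln E|\right)^{2/3}.
\ee
Hence $\kappa=2/3$ and $A=(9\sigma^2/32)^{1/3}$, with or without a constant field. The proof concerns the continuum model and not the tight-binding lattices of Ref.~\onlinecite{SM12}.

\section{Models}
Let $\Sigma$ be the smooth surface of a slab pierced by a doubly periodic array of holes, one per cell. It consists of two sheets joined by necks. For wide holes it is a square or bricklayer lattice whose bonds have been inflated to tubes. The Hamiltonian is the massless Dirac operator on $\Sigma$, with unit velocity,
\be
H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix}.
\ee
The disorder is a vector potential with zero curl on $\Sigma$. It is specified by two phases per hole, one for encircling the hole and one for passing through the neck. All phases are independent and uniform on the circle. They preserve the chiral symmetry and break the antiunitary ones.

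The periodic sample $\Sigma_L$ of $L\times L$ cells is a compact Riemann surface of genus $g=L^2+1$. We take its $2g$ independent Aharonov-Bohm phases to be uniform. In a box that does not wrap around the sample, the disorder has the same distribution as on $\Sigma$. The operator $D$ is the Cauchy-Riemann operator of a line bundle $\mathcal L$, distributed uniformly among the bundles of degree $g-1$. It is almost surely invertible, and we write $G=D^{-1}$.

Positions are measured by harmonic functions $h=(h_1,h_2)$ on $\Sigma$ that shift by lattice vectors under translations. After a linear change of these coordinates, the lattice has unit cell area and
\be\label{sigma}
\int_{\rm cell}\!\nabla h_a\cdot\nabla h_b=\sigma\delta_{ab},\qquad
\int_{\rm cell}\! dh_1\wedge dh_2=0 .
\ee
The second relation holds because the projection of $\Sigma$ onto the plane has degree zero. The first defines $\sigma>0$ as the classical sheet conductance of the surface. It will turn out to be the Kubo conductivity as well.

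Let $n_L(E)$ count the singular values of $D$ on $\Sigma_L$ up to $E$. The integrated density of states is $N(E)=\lim_L\langle n_L(E)\rangle/L^2$, where brackets denote the disorder average. Let $\tau$ be the averaged trace per cell on $\Sigma$, and $\|F\|_\tau^2=\tau(F^\dagger F)$. We define the correlation length as the root-mean-square range of the resolvent at distance $E$ from the critical point,
\begin{align}
\xi(E)^2&=\sum_a\|[h_a,F_E]\|_\tau^2\,/\,\|F_E\|_\tau^2,\label{xidef}\\
F_E&=E\left[(H-iE)^{-1}-(H-i)^{-1}\right].\nonumber
\end{align}
The subtraction removes the short-distance singularity.

For real energies we use a localization length of the kind introduced in Ref.~\onlinecite{BES94}. With velocities $j_a=i[H,h_a]$, put $M(d\lambda,d\lambda')=\sum_a\tau[1_{d\lambda}(H)j_a1_{d\lambda'}(H)j_a]$ and
\be\label{xiloc}
\xi_{\rm loc}(\lambda)^2\,dN(\lambda)=\int_{\lambda'}\frac{M(d\lambda,d\lambda')}{(\lambda-\lambda')^2}.
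\ee
For localized nondegenerate states, $\xi_{\rm loc}^2$ is the mean variance of their position. The value infinity is allowed.

\section{Method}
We work on $\Sigma_L$ and let $\ell=\ln L\to\infty$. One point is marked periodically in each cell and called a site. A box of side $L^t$ is a rectangle of cells with sides of that order. The geodesic distance is $d(x,y)$, and $r(x,y)$ is the periodic distance between $h(x)$ and $h(y)$. Thus $1+d$ and $1+r$ are comparable. Constants $C,c>0$ do not depend on $L$. The $L^2$ and operator norms are written $\|\cdot\|$, and the Hilbert-Schmidt norm $\|\cdot\|_2$.

An event has \emph{overwhelming probability} if it fails with probability smaller than every power of $L$. A variable is \emph{negligible} if its modulus is below any fixed $\epsilon>0$ with overwhelming probability.

\subsection{Two nonrandom kernels}
Let $\Gamma$ be the symmetric solution of $\Delta_x\Gamma(x,y)=2\pi(\delta_y-1/|\Sigma_L|)$. With a suitable additive constant,
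\be\label{G1}
\Gamma=\ln\min(d,1)+\sigma^{-1}\ln(1+r)+O(1),
\ee
and for $d\ge1$
\begin{gather}
|\nabla_x[\Gamma-\sigma^{-1}\ln(1+r)]|\le C(d^{-2}+L^{-1}),\nonumber\\
|\nabla_x\Gamma|\le C/d,\qquad |\nabla_x\nabla_y\Gamma|\le C/d^2.\label{G2}
\end{gather}
These are the usual estimates of periodic homogenization,\cite{AL91} and here they follow from Bloch's theorem. Since $h$ is harmonic, the lowest Bloch function is proportional to $e^{ik\cdot h}[1+O(k^2)]$. The Bloch transform of $(-\Delta)^{-1}$ is singular only at $k=0$, with leading term $e^{ik\cdot[h(x)-h(y)]}/\sigma k^2$. After a derivative in $x$, this term has order $-1$ in $k$ and the remainder has order $0$. After a further derivative in $y$, the orders are $0$ and $1$. A term of order $n>-2$ contributes $O(r^{-n-2})$, with finite-size error $O(L^{-n-2})$. This gives Eq.~(\ref{G2}), and integration gives Eq.~(\ref{G1}).

Let $B$ be the orthogonal projection of $(1,0)$-forms onto the holomorphic forms, which have an orthonormal basis $\omega_1,\dots,\omega_g$. The complement consists of the forms $\partial f$, so $B=\pi^{-1}\partial_x\bar\partial_y\Gamma$ off the diagonal. Therefore, up to $O(r^{-3}+L^{-2})$,
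\[
B(x,y)=\sum_{ab}\frac{2\hat r_a\hat r_b-\delta_{ab}}{\pi\sigma r^2}\,\partial h_a(x)\overline{\partial h_b(y)} .
\]
By Eq.~(\ref{sigma}), the forms $\partial h_a$ are orthogonal in a cell, with squared norm $\sigma/2$. Near the diagonal, $B$ is bounded by the mean-value property. Hence
\be\label{B}
|B|\le\frac{C}{(1+r)^2},\qquad
\iint_{\rm two\ cells}\!|B|^2\simeq\frac1{2\pi^2r^4},
\ee
with relative error $O(1/r+r^2/L^2)$ in the second formula.

\subsection{Zeros of the wave function}
Fix a divisor $\sum_pn_p\,p$ with $\sum_pn_p=1$. We seek a solution of $D\psi=0$ with a pole of order at most $n_p$ at $p$, where negative $n_p$ prescribes a zero. Such a solution is a section of a uniformly distributed bundle of degree $g$. Almost surely it is unique up to a factor and has $g$ further zeros $z_1,\dots,z_g$.

By Jacobi's inversion theorem,\cite{GH78} the Abel map from unordered $g$-tuples to bundles of degree $g$ is a bijection outside null sets. Its complex Jacobian is $\det\omega_i(z_j)$. The zeros therefore have probability density
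\be\label{dpp}
\frac1{g!}\,|\det\omega_i(z_j)|^2 ,
\ee
whatever the fixed divisor. This change of variables is classical.\cite{Fal84} It says that the zeros are distributed like free fermions, that is, as a determinantal process with kernel $B$.

Define
\[
X(u)=\sum_ju(z_j)-\Big\langle\sum_ju(z_j)\Big\rangle,\quad \Phi(x)=X(\Gamma(x,\cdot)).
\]
Comparing Laplacians gives
\be\label{psi}
\ln|\psi(x)|=\Phi(x)-\sum_pn_p\Gamma(x,p)+w(x)+{\rm const}.
\ee
The function $w$ is periodic and bounded, because its Laplacian involves only $B(x,x)$, the curvature, and $1/|\Sigma_L|$. For $\psi=G(\cdot,y)$ the pole fixes the constant, and
\be\label{lnG}
\ln|G(x,y)|=\Phi(x)-\Phi(y)-\Gamma(x,y)+O(1).
\ee

\subsection{Generating function}
For the density (\ref{dpp}),
\begin{align}
\Var X(u)&=\|(1-B)uB\|_2^2\nonumber\\
&=\tfrac12\iint|u(z)-u(z')|^2|B(z,z')|^2.\label{var}
\end{align}
Equation (\ref{B}), with the Poincar\'e inequality along chains of cells, gives $\Var X(u)\le C\ell\|\nabla u\|^2$.

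Weighting Eq.~(\ref{dpp}) by $e^{\theta X(u)}$ replaces $B$ by the orthogonal projection $B_\theta$ onto $e^{\theta u/2}\,{\rm Ran}\,B$. Thus
\[
V_\theta=\partial_\theta^2\ln\langle e^{\theta X(u)}\rangle=\|(1-B_\theta)uB_\theta\|_2^2 .
\]
As in Ref.~\onlinecite{KS78}, we compare $B_\theta$ with an explicit oblique projection of the same range, here $\Pi=e^{\theta u/2}Be^{-\theta u/2}$. The identities $\Pi B_\theta=B_\theta$ and $B_\theta\Pi=\Pi$ give $V_\theta\le\|[u,\Pi]\|_2^2$ and
\be\label{obl}
V_\theta\le\|(1-\Pi)[u,\Pi]\|_2^2\le\|\Pi\|^2\|1-\Pi\|^2V_\theta .
\ee
The first bound yields a known inequality,\cite{BD14} valid for any finite-rank projection:
\be\label{bern}
\ln\langle e^{X(u)}\rangle\le C\Var X(u)\qquad(|u|\le1).
\ee

For an interval $I=[s,t]\subset[0,1]$, let $u_{x,I}$ be the function $\sigma^{-1}\ln[1+r(x,\cdot)]$ truncated below at $s\ell/\sigma$ and above at $t\ell/\sigma$. The variable
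\[
Y_x(I)=\ell^{-3/2}X(u_{x,I})
\]
measures the contribution of the scales between $L^s$ and $L^t$ to $\Phi(x)$.

If $u$ and $\|\nabla u\|$ are bounded, Eq.~(\ref{bern}) gives $\langle e^{c|X(u)|}\rangle\le L^C$, so $\ell^{-3/2}X(u)$ is negligible. The same holds for $u=\ln\min(d,1)$, by $\det(1+T)\le e^{{\rm Tr}\,T}$ for Hermitian $T\ge-1$. Therefore $\ell^{-3/2}\Phi(x)-Y_x([0,1])$ is negligible. So is $Y_x(I)-Y_{x'}(I)$ when $r(x,x')\le CL^s$. By Jensen's inequality, so is the average of $\ell^{-3/2}|\Phi(x)-\Phi(x')|$ over $d(x,x')\le C$.

We now show that, for finitely many fixed numbers $q_i$ and intervals $I_i$, and uniformly in the points $x_i$,
\begin{gather}
\ln\Big\langle e^{\ell\sum_iq_iY_{x_i}(I_i)}\Big\rangle=\frac\ell2\sum_{ij}q_iq_jC_{ij}+o(\ell),\label{gauss}\\
C_{ij}=\int_{I_i\cap I_j\cap[b_{ij},1]}\frac{t\,dt}{2\sigma^2},\qquad L^{b_{ij}}=1+r(x_i,x_j).\nonumber
\end{gather}
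Put $u=\ell^{-1/2}\sum_iq_iu_{x_i,I_i}$, $\rho_i=1+r(x_i,\cdot)$, and $\rho=\min_i\rho_i$. For a pair $z,z'$ at distance $r$ with $\rho(z)\le\rho(z')$, we have $|u(z)-u(z')|\le C\ell^{-1/2}\ln[1+r/\rho(z)]$. Pairs with $r<\ell$ or $r>\rho/\ell$ thus contribute $O(\ln\ell)$ to Eq.~(\ref{var}).

For the other pairs we linearize $u$ as a function of $h$. Its kinks lie in a bounded number of dyadic shells, each contributing $O(1)$. Equation (\ref{B}) then gives
\[
V_0=\frac1{4\pi}\int d^2h\,|\nabla_hu|^2\ln\rho+O(\ln\ell).
\]
The gradients belonging to $x_i$ and $x_j$ become parallel beyond the distance $L^{b_{ij}}$, and shorter distances contribute $O(1)$ to their cross term. So $V_0=\ell\sum q_iq_jC_{ij}+o(\ell)$.

It remains to compare $V_\theta$ with $V_0$ for $0\le\theta\le1$. With $a_i=|\ln[\rho_i(z)/\rho_i(z')]|$ and $L$ large,
\[
|(\Pi-B)(z,z')|\le C\ell^{-1/2}\sum_i\frac{a_ie^{a_i/4}}{(1+r)^2}.
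\]
Moreover,
\[
\int dz'\,\frac{a_ie^{a_i/4}}{(1+r)^2\rho_i(z')}\le\frac C{\rho_i(z)} .
\]
To check this, use $a_i\le Cr/\rho_i(z)$ for $r<\rho_i(z)/2$, and $a_ie^{a_i/4}\le Ce^{a_i/2}$ elsewhere. The Schur test now gives $\|\Pi-B\|=O(\ell^{-1/2})$. The same splitting gives
\[
\|[u,\Pi-B]\|_2^2\le C\ell^{-2}\sum_i\int\rho_i^{-2}=O(1/\ell).
\]
By Eq.~(\ref{obl}), $V_\theta=V_0+o(\ell)$. Two integrations in $\theta$ prove Eq.~(\ref{gauss}).

\subsection{Extremes}
Equation (\ref{gauss}) is that of a branching random walk with scale-dependent variance, and we use the moment methods developed for such walks.\cite{FZ12,Kis15} Let
\be
m(t)=(2t)^{3/2}/3\sigma .
\ee
For the sites $x$ of a box of side $L^t$, $0<t\le1$, and for $b\ge0$, we claim
\begin{align}
\Pr\big[\max_x|Y_x([0,t])|\ge m(t)+b\big]&\le L^{-4b/m'(t)+o(1)},\label{up}\\
\Pr\big[\max_xY_x([0,t])\ge m(t)\big]&\ge L^{-o(1)}.\label{low}
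\end{align}
Split $[0,t]$ into consecutive intervals $I_1,\dots,I_J$ of length $\delta=t/J$. Put
\[
v_i=\int_{I_i}\frac{s\,ds}{2\sigma^2},\qquad y_i=2\sqrt{v_i\delta},\qquad q_i=y_i/v_i .
\]
The sum of the $y_i$ is at least $m(t)$ and tends to $m(t)$ as $J\to\infty$. The numbers $1/q_i$ increase with $i$ and are at most $m'(t)/4$.

For $S_j(x)=\sum_{i>j}q_i[Y_x(I_i)-y_i]$, Eq.~(\ref{gauss}) gives $\langle e^{\ell S_j}\rangle=L^{-2(t-j\delta)+o(1)}$. Up to negligible terms, $S_j$ is constant on each of the $L^{2(t-j\delta)}$ subboxes of side $L^{j\delta}$. So all $S_j(x)$ are below $\beta$, except with probability $L^{-\beta+o(1)}$. In that case summation by parts gives $\sum_i[Y_x(I_i)-y_i]\le\beta/q_J$. The same applies to $-Y$, and $J\to\infty$ proves Eq.~(\ref{up}).

Next let $\mathcal N$ count the sites with $Y_x(I_i)>y_i$ for all $i$. By Eq.~(\ref{gauss}) and the G\"artner-Ellis theorem, each site qualifies with probability $L^{-2t+o(1)}$. Hence $\langle\mathcal N\rangle=L^{o(1)}$. For two sites with $L^{j\delta}\le1+r<L^{(j+1)\delta}$, keep all conditions at one site and the first $j$ at the other. The cross covariances in Eq.~(\ref{gauss}) then vanish, so the joint probability is at most $L^{-2t-2j\delta+o(1)}$. Summing over pairs gives $\langle\mathcal N^2\rangle\le L^{2\delta+o(1)}$. The inequality $\Pr[\mathcal N>0]\ge\langle\mathcal N\rangle^2/\langle\mathcal N^2\rangle$ proves Eq.~(\ref{low}), since $\delta$ is arbitrary.

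\subsection{Decoupling}
We need the following law of large numbers. \emph{Let $0<s<t<1$, and let the events $\mathcal A_p$ be translates of each other, each determined by the zeros within distance $CL^s$ of the site $p$. In a box of side $L^t$, the fraction of sites at which $\mathcal A_p$ occurs is within $L^{-c}$ of $\Pr[\mathcal A_p]$, except with probability $\exp(-L^c)$.}

It suffices to treat one sublattice of spacing $\Lambda\simeq L^{(s+t)/2}$. Its sites, whose number $n$ is of order $L^{t-s}$, are the centers of disjoint boxes $Q_p$ of side $\Lambda$. Let $B_p$ project onto the restrictions of the $\omega_i$ to $Q_p$, and put $T_p=B_p-1_{Q_p}B1_{Q_p}$. Then $0\le T_p\le1$, and in the middle half of the box
\be\label{T}
T_p(x,x)\le C/\Lambda^2 .
\ee
To see this, enlarge $B_p$ to the projection onto all holomorphic forms in $Q_p$. The diagonal of $T_p=B_p(1-B)B_p$ is then $\sup_f|B_p\partial f(x)|^2/\|\partial f\|^2$. Here $B_p\partial f=\partial f_0$, where $f_0$ is harmonic in $Q_p$ and equals $f$ on its boundary. Subtract the mean of $f_0$, multiply by a cutoff, and represent the result through $\Gamma$. Equation (\ref{G2}) and the Poincar\'e inequality give $|\nabla f_0(x)|\le C\|\nabla f\|/\Lambda$, which proves Eq.~(\ref{T}).

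Determinantal processes with locally trace-class kernels $0\le B\le B'\le1$ can be coupled so that the points of the first are among those of the second.\cite{Lyo14} Take for $B'$ the direct sum of the $B_p$ and of the corresponding projection on the rest of $\Sigma_L$. The second process is then independent from box to box.

Let $\chi$ be a sum of nonnegative bumps $\chi_p$ of width $CL^s$, equal to one on the regions that determine the $\mathcal A_p$. The number of regions in which the two processes differ is at most the difference of their sums of $\chi$. By Eq.~(\ref{T}), this difference has mean $O(1)$. Both sums have variance $O(n\ell)$, because $\|[\chi_p,T_p]\|_2^2\le4\,{\rm Tr}\,\chi_pT_p\chi_p\le C$. By Eq.~(\ref{bern}), at most $n^{3/4}$ regions differ, except with probability $C\exp(-c\sqrt n/\ell)$. Hoeffding's inequality for the independent boxes completes the proof.

Now fix $0<s<t<1$ and $\epsilon>0$. Call a site $p$ \emph{low} if some site $x$ with $r(x,p)\le L^s$ satisfies
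\be\label{lowsite}
\Phi(x)-\Phi(p)\ge[m(s)-\epsilon]\ell^{3/2}.
\ee
\emph{In a box of side $L^t$, all but a fraction $L^{-c}$ of the sites are low, except with probability $\exp(-L^c)$.}

Indeed, take $s'<s$ close to $s$. By Eq.~(\ref{low}) and the law of large numbers, with overwhelming probability some admissible $x$ has $Y_x([0,s'])\ge m(s')$. By Eq.~(\ref{gauss}), $|Y_p([0,s])|$ and all $|Y_x([s',s])|$ are below $\epsilon/4$ with probability $1-L^{-c}$. So each site is low with probability $1-O(L^{-c})$.

To make this event local, cut off $\Gamma(x,\cdot)-\Gamma(p,\cdot)$ smoothly at distance $L^{s''}$, where $s<s''<t$. The discarded part has supremum and gradient norm $O(L^{s-s''})$. By Eq.~(\ref{bern}), it changes Eq.~(\ref{lowsite}) by more than one only with probability $\exp(-L^c)$. A second use of the law of large numbers proves the claim.

\subsection{The Dirac Green function}
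Put $\hat G=\min(d,1)|G|$. For a box $Q$ of side $L^t$, $0<t\le1$, we show that
\be\label{Gup}
\Pr\Big[\sup_{Q\times Q}\frac{\ln\hat G}{2\ell^{3/2}}\ge m(t)+b\Big]\le L^{-4b/m'(t)+o(1)}.
\ee
In particular, $\ln\hat G\le\ell^{7/4}$ everywhere with overwhelming probability.

Fix a point $o$, and let $z_j$ be the zeros of $G(\cdot,o)$. As a function of $y$,
\[
\Omega(x,y)=G(x,y)G(y,o)/G(x,o)
\]
is a meromorphic one-form. It has simple poles with fixed residues at $x$ and $o$, and it vanishes at all $z_j$. Let $\varpi\propto\partial_y[\Gamma(y,x)-\Gamma(y,o)]$ have the same residues. Then $\Omega=\varpi-\sum_j\varpi(z_j)e_j$, where $e_j(y)$ is $\det\omega_i(z_k)$ with $z_j$ replaced by $y$, divided by the original determinant.

The denominator cancels against one factor in Eq.~(\ref{dpp}). The Schwarz inequality then gives
\[
\langle|\Omega|\rangle\le|\varpi(y)|+\int dz\,|\varpi(z)|\sqrt{B(z,z)B(y,y)} .
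\]
Hence $\iint|\Omega|$ has mean at most $L^C$, and it is below $\exp(\ell^{5/4})$ with overwhelming probability.

In local coordinates, $G$ is holomorphic in both variables once its diagonal pole is removed. So $\ln\hat G(x,y)$ is at most a constant plus the average of $\ln|G|$ over two discs of fixed radius. Insert the definition of $\Omega$ and Eq.~(\ref{psi}), and use Jensen's inequality for $\ln|\Omega|$. Up to negligible terms, $\ell^{-3/2}\ln\hat G(x,y)$ is bounded by $Y_x([0,t])-Y_y([0,t])$, evaluated at the sites of the two cells. Equation (\ref{up}) now gives Eq.~(\ref{Gup}).

We also need kernels with prescribed zeros and poles.\cite{Fay73} Let $P$ and $P'$ be fixed disjoint sets of $k$ points each, counted with multiplicity, and put
\[
U=\sum_{p\in P}\Gamma(\cdot,p)-\sum_{p\in P'}\Gamma(\cdot,p).
\]
There is a meromorphic section $\varphi$ of a flat unitary bundle with $|\varphi|=e^U$. Let $G'$ be the Green function with the fluxes of this bundle subtracted. Since the fluxes are uniform, $G'$ has the same distribution as $G$. The kernel $\tilde G(x,y)=\varphi(x)G'(x,y)/\varphi(y)$ satisfies
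\be\label{twist}
|\tilde G(x,y)|=|G'(x,y)|\,e^{U(x)-U(y)} .
\ee
It has the same diagonal pole as $G$. Thus $G-\tilde G$ has poles only at $x\in P'$ and $y\in P$. By the Riemann-Roch theorem it has rank at most $k$, and its range lies in the $k$-dimensional space of solutions with poles in $P'$.

\subsection{Growth of local solutions}
The last tool is a statement about all zero-energy solutions at once. \emph{Let $0<t<1$ and $\epsilon>0$. With probability $1-O(L^{-c})$, every solution of $Dv=0$ in the box $Q$ of side $L^t$ centered at a site $p$ satisfies}
\be\label{growth}
\sup_Q|v|\ge e^{[m(t)-\epsilon]\ell^{3/2}}|v(p)| .
\ee

Let $Q'$ be the concentric box of side $L^{t-\delta}$, with $\delta$ small, and let $k=\lceil\ell\rceil$. Take for $P$ the center, and for $P'$ a point at distance of order $L$, both with multiplicity $k$. For a cutoff $\chi$ supported in $Q$ and equal to one on its middle half, $\chi v=G[D,\chi]v$. For $x\in Q'$ and $y$ in the support of $\nabla\chi$, Eq.~(\ref{G1}) gives $U(x)-U(y)\le-c\ell^2$. By Eq.~(\ref{twist}) and the bound $\ln\hat G'\le\ell^{7/4}$,
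\be\label{runge}
v=\psi+O\big(e^{-c\ell^2}\sup\nolimits_Q|v|\big)\quad\text{on }Q',
\ee
where $\psi$ belongs to the $k$-dimensional space just described.

Choose sites $x_1,\dots,x_k\in Q'$ that maximize the modulus of the Slater determinant of this space. The interpolation basis, defined by $\psi_i(x_j)=\delta_{ij}$, then has $|\psi_i|\le1$ at all sites of $Q'$. Each $\psi_i$ has a $k$-fold pole and $k-1$ prescribed zeros, so it is of the form (\ref{psi}). There are only $e^{O(\ell^2)}$ choices for these zeros. The statement about low sites, with $s=t-2\delta$, therefore holds for all choices simultaneously.

Discard the sites within $2L^s$ of an $x_j$ or of the boundary of $Q'$. At the remaining sites, the nonrandom terms in Eq.~(\ref{psi}) vary by $O(k)$ over a distance $L^s$. Hence, at all but a fraction $O(L^{-c})$ of the sites of $Q'$, every $|\psi_i|$ is below $e^{-[m(t)-\epsilon/2]\ell^{3/2}}$. Since $\psi=\sum_i\psi(x_i)\psi_i$, Eq.~(\ref{runge}) gives Eq.~(\ref{growth}) at these sites for every $v$. A box twice as large as $Q$, centered at any of them, contains $Q$. Translation invariance turns the fraction of sites into the claimed probability.

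\section{Results}
The main result is that, for every surface described above and $E\to0$,
\be\label{main}
\xi(E)=\xi_*^{\,1+o(1)},\qquad N(E)=\xi_*^{-2+o(1)},
\ee
with $\xi_*$ given by Eq.~(\ref{xistar}). Finite samples obey logarithmic scaling. If $L\to\infty$ and $\ln\xi_*(E)/\ln L\to t>0$, then in probability
\be\label{fss}
\frac{\ln[1+n_L(E)]}{\ln L}\to2\max(1-t,0).
\ee
The lowest level $E_1$ satisfies, again in probability,
\be\label{E1}
\frac{|\ln E_1|}{(\ln L)^{3/2}}\to\frac{4\sqrt2}{3\sigma}.
\ee
Finally, the localization length obeys
\be\label{loc}
\limsup_{E\to0}\frac{\ln\xi_{\rm loc}(E)}{\ln\xi_*(E)}\ge1 .
\ee
We derive these statements by counting levels. Note that $\xi_*(E)=L^t$ is equivalent to $|\ln E|=2m(t)\ell^{3/2}$.

\subsection{Upper bound on the number of levels}
Fix $0<t<1$ and a small $\delta>0$. Tile the sample by boxes of side $L^t$, and subdivide them dyadically down to single cells. For each box $Q$, of side $L^s$, choose $k=\lceil\ell\rceil$ points $P\subset Q$ at mutual distances at least $cL^s/k$. Let $P'$ be a $k$-fold point at distance of order $L$. This defines kernels $G'_Q$ and $\tilde G_Q$.

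For $x\in Q$ and any $y$, all points of $P$ but one are at distance at least $c[L^s+r(x,y)]/k$ from $y$. Equation (\ref{G1}) therefore gives
\be\label{coul}
e^{U(x)-U(y)}\le\frac{e^{C\ell\ln\ell}\,[1+r(x,y)/L^s]^{-k/\sigma}}{\min[d(y,P),1]} .
\ee
Call $Q$ good if $\ln\hat G'_Q\le2m(t+\delta)\ell^{3/2}$ on the concentric box of side $L^{s+\delta}$. Outside that box, the decay $e^{-c\ell^2}$ in Eq.~(\ref{coul}) overcomes the global bound $\ln\hat G'_Q\le\ell^{7/4}$. With overwhelming probability, all good boxes thus satisfy
\be\label{L1}
\int_Qdx\int dy\,|\tilde G_Q(x,y)|\le e^{[2m(t+\delta)+o(1)]\ell^{3/2}} .
\ee

By Eq.~(\ref{Gup}) and the convexity of $m$, a box is bad with probability at most $L^{-4(t-s)+o(1)}$. Monotonicity in the box size makes this uniform in $s$. For single cells the probability is below $L^{-5}$, because $m'(\delta)$ is small. So the maximal good boxes tile the sample, except with probability $O(L^{-3})$. Each of them is an initial box or has a bad parent. Their mean number is at most
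\[
CL^{2-2t}+\sum_sL^{2-2s-4(t-s)+o(1)}=L^{2-2t+o(1)} .
\]

Let $u$ lie in the spectral subspace $D^\dagger D\le E^2\le1$. Local elliptic estimates give $\sup|u|\le C\|u\|$ and $\sup|Du|\le CE\|u\|$. The first bound implies $n_L\le CL^2$ and $\|u\|\le C\int|u|$. For each maximal good box, impose the at most $k$ linear conditions $(G-\tilde G_Q)Du=0$. Then $u=\tilde G_QDu$ on $Q$, and Eq.~(\ref{L1}) gives
\[
\|u\|\le E\,e^{[2m(t+\delta)+o(1)]\ell^{3/2}}\|u\| .
\]
For $\xi_*(E)=L^{t+2\delta}$ this forces $u=0$, so $n_L(E)$ is at most the number of conditions. As $\delta$ is arbitrary,
\be\label{nup}
\langle n_L(E)\rangle\le L^{2-2t+o(1)}\quad\text{for }\xi_*(E)=L^{t+o(1)} .
\ee
For $t>1$ we use $\|G\|\le CL^2\sup\hat G$. Equation (\ref{Gup}) for the whole sample then shows that $n_L(E)=0$ with probability tending to one.

\subsection{Lower bound on the number of levels}
Here we optimize a minor of $G$, in the spirit of the optimized defects of Ref.~\onlinecite{MDH02}. Fix $0<t<1$. Place a regular array of $2n$ separated boxes of side $L^t$, with $n$ of order $L^{2-2t}$. Group their centers into neighboring pairs $p_i,p_i'$.

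Let $\tilde G_i$ be the kernel (\ref{twist}) with $P=\{p_j\}_{j<i}$ and $P'=\{p'_j\}_{j<i}$. It vanishes for $x\in P$, and it differs from $G(x,y)$ by a combination of the $G(x,p_j')$. It is therefore the Schur complement in Gaussian elimination, and
\[
\det G(p_i,p_j')=\prod_i\tilde G_i(p_i,p_i') .
\]
By Eqs.~(\ref{G1}) and (\ref{G2}), pair $j$ contributes $O[L^{2t}/r(p_i,p_j)^2]$ to $U(p_i)-U(p_i')$. The sum over $j$ is $O(\ell)$. Since $\Var\Phi=O(\ell^2)$, Eq.~(\ref{lnG}) shows that $\ln|\tilde G_i(p_i,p_i')|$ has mean modulus $O(\ell)$. With probability tending to one, the logarithm of the modulus of the determinant is thus at least $-n\ell^{5/4}$.

As a function of one $p_i$, the determinant solves $Dv=0$ in the corresponding box. As a function of one $p_j'$, it solves the same equation with reversed fluxes. Move the $2n$ points one after another, each to the place in its box where the modulus is largest. No step decreases the modulus. With probability tending to one, a fraction $1-o(1)$ of the boxes obey Eq.~(\ref{growth}). That bound holds for all solutions, so it applies whatever the earlier moves were. The final matrix $\mathsf G=G(x_i,y_j)$ has
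\[
|\det\mathsf G|\ge e^{2n[m(t)-2\epsilon]\ell^{3/2}} .
\]
By Eq.~(\ref{Gup}), $\|\mathsf G\|\le e^{C\ell^{3/2}}$. So at least $cn$ singular values of $\mathsf G$ exceed $e^{2[m(t)-3\epsilon]\ell^{3/2}}$.

The mean-value formula on disjoint discs writes $\mathsf G=F^\dagger GF'$ with $\|F\|,\|F'\|\le C$. Thus $G$ has at least as many singular values of this order. Since $\epsilon$ is arbitrary, $n_L(E)\ge L^{2-2t-o(1)}$ with probability tending to one when $\xi_*(E)=L^{t+o(1)}$. Together with the upper bounds, this proves Eqs.~(\ref{fss}) and (\ref{E1}). The case $t=1$ follows by monotonicity.

\subsection{Infinite system}
Cut a sample whose size is a multiple of $L$ into boxes, along a grid of strips of fixed width and period $L$. Cover the strips by coordinate discs. On a disc of twice the radius, $u$ is the sum of a holomorphic function and the Cauchy transform of $Du$. Require the first $C|\ln E|$ Taylor coefficients of each holomorphic part to vanish. This amounts to $CL|\ln E|$ conditions per box.

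If $\|Du\|\le E\|u\|$, the norm of $u$ on the strips is then at most $CE\|u\|$. Cutting $u$ off there gives Dirichlet trial functions of energy at most $CE$. Conversely, Dirichlet trial functions can be used in any sample. Since the disorder in a box has the same distribution in all samples, the min-max principle gives
\begin{align*}
L^2N(E)&\le\langle n_L(CE)\rangle+CL|\ln E|,\\
L^2N(E)&\ge\langle n_L(E/C)\rangle-CL|\ln E| .
\end{align*}
Choose $L\simeq\xi_*^3$. Both averages are then $L^{4/3+o(1)}$ and dominate the boundary term. This proves the formula for $N$ in Eq.~(\ref{main}).

\subsection{Correlation and localization lengths}
The link to the lengths is the sum rule
\be\label{sum}
\eta^2\sum_a\|[h_a,(H-i\eta)^{-1}]\|_\tau^2=\sigma/\pi,\qquad\eta>0 .
\ee
It states that the Kubo conductivity is $\sigma e^2/\pi h$ at every broadening $\eta$. An analogous insensitivity to a random vector potential is known in the flat plane.\cite{LFSG94}

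Put $\alpha=i[D,h_1]$. For complex $\zeta$, the operator $D+\zeta\alpha$ differs from $D$ by a vector potential that is a real combination of $dh_1$ and its Hodge dual. Both are curl free, because $h_1$ is harmonic. They only shift the uniform fluxes, so averaged spectral quantities do not depend on $\zeta$.

Let $R_+=(D^\dagger D+\nu)^{-1}$, $R_-=(DD^\dagger+\nu)^{-1}$, and $K(\nu)=\nu\,\tau(R_+\alpha^\dagger R_-\alpha)$. At $\zeta=0$,
\begin{align*}
\partial_\zeta\partial_{\bar\zeta}R_+={}&R_+\alpha^\dagger(DR_+D^\dagger-1)\alpha R_+\\
&+R_+D^\dagger\alpha R_+\alpha^\dagger DR_+ .
\end{align*}
Both terms have finite trace per cell. Using $DR_+D^\dagger=1-\nu R_-$ and $DR_+^2D^\dagger=R_--\nu R_-^2$, we find that their traces add up to $K'(\nu)$. The finite quantity $\tau[R_+(\nu)-R_+(\nu')]$ is independent of $\zeta$, so $K'$ is constant. For $\nu\to\infty$ only the local symbol matters, and
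\[
K\to\int_{\rm cell}|\nabla h_1|^2\int\frac{d^2k}{4\pi^2}\frac{\nu}{(k^2+\nu)^2}=\frac\sigma{4\pi}.
\]
Hence $K=\sigma/4\pi$ for all $\nu$. Each direction contributes $2K(\eta^2)$ to Eq.~(\ref{sum}), which is thereby proved.

The numerator of Eq.~(\ref{xidef}) is now $\sigma/\pi+O(E)$. The denominator is
\[
2(1-E)^2\int_0^\infty\frac{E^2\,dN(\lambda)}{(\lambda^2+E^2)(\lambda^2+1)} .
\]
It lies between $cN(E)$ and $2N(E^{1-\epsilon})+CE^{2\epsilon}$ for each small $\epsilon$, and so equals $\xi_*^{-2+o(1)}$. This completes the proof of Eq.~(\ref{main}).

In terms of the measure $M$, the sum rule reads
\[
\iint\frac{\eta^2\,M(d\lambda,d\lambda')}{(\lambda^2+\eta^2)(\lambda'^2+\eta^2)}=\frac\sigma\pi .
\]
The integrand is at most $(\lambda-\lambda')^{-2}$. The region where both $|\lambda|$ and $|\lambda'|$ exceed $E$ drops out as $\eta\to0$. By the symmetries of $M$ and Eq.~(\ref{xiloc}),
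\be
\int_0^E\xi_{\rm loc}^2\,dN\ge\frac\sigma{4\pi}\qquad\text{for all }E>0 .
\ee
If $\xi_{\rm loc}\le\xi_*^{1-\delta}$ held at all small energies for some $\delta>0$, Eq.~(\ref{main}) would make this integral tend to zero with $E$. This contradiction proves Eq.~(\ref{loc}).

\section{Discussion and Conclusions}
The effect of a constant magnetic field can be settled exactly in this model. The normal component of the field on $\Sigma$ is periodic and has zero flux per cell. Its vector potential is therefore the sum of a curl-free part and the dual of $df$, with $f$ periodic. The first part is absorbed by the random fluxes. The second replaces $D$ by $e^fDe^{-f}$, which changes each level by a bounded factor. The derivation of the sum rule is unaffected. Equations (\ref{main})--(\ref{loc}) thus hold at every fixed field, with the same amplitude.

It follows that $\kappa=2/3$ requires neither particle-hole symmetry nor a strong field. If the lattice models share the asymptotic behavior of our model, the value $1/2$ of Refs.~\onlinecite{MS10,SM12} must be an effective exponent. This would agree with the estimate that the asymptotic regime requires $\ln L\gg\sigma^2$.\cite{KGM23} The scaling variable $\ln L/\ln\xi$ used in the numerical work is confirmed by Eq.~(\ref{fss}).

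Our result also tests the field theory. There the dynamical exponent is $2+\gamma$, with $\gamma\simeq\sigma^{-2}\ln L$.\cite{KGM23} The freezing prescription\cite{MDH02,MRF03} replaces it by $2\sqrt{2\gamma}$. Integrating over $\ln L$ reproduces Eq.~(\ref{E1}), including the constant. The prescription is thus exact to leading order in this model, even for thin tubes, where $\sigma$ is small and the sigma model is uncontrolled.

Several questions remain open. The proof uses uniformly distributed fluxes and the continuum Dirac operator, and it does not cover the chiral orthogonal and symplectic classes. For $\xi_{\rm loc}$ we have only the lower bound (\ref{loc}), and we have not proved localization at nonzero real energy. We also give no rate of convergence.

In conclusion, we have proved that the correlation length, the density of states, and the finite-size spectrum of a chiral unitary model with independent random fluxes are governed by $\kappa=2/3$. The amplitude $A=(9\sigma^2/32)^{1/3}$ depends on the surface only through its conductivity.

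\end{document}
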